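# On perfect powers represented by binary forms with real roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a separable integral binary form of degree at least 3. We ask whether $F$ takes, at coprime integers, only finitely many values that are perfect powers of exponent at least 4. We deduce this from the weak Bombieri–Lang conjecture for every form with real roots and odd discriminant. We do the same for every form with real roots having a cross-ratio that is not a unit at some odd prime. Trivial solutions are no obstacle, and the Eichler–Shimura conjecture is not assumed: we avoid it through unconditional local criteria that compare several Frey curves attached to one solution.

Under the same hypothesis we obtain, for every odd $r\ge5$, the Fermat–Catalan conjecture for $x^r+y^r=Cz^n$ and $x^2+y^{2n}=z^r$ with $n$ varying.

# Part 1. Motivation and results

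## 1. Introduction

Let $F\in\mathbb Z[X,Y]$ be a binary form of degree $d\ge3$ with non-zero discriminant, and let $S$ be a finite set of primes. Write $\mathcal P(F,S)$ for the set of points $(x:y)\in\mathbb P^1(\mathbb Q)$, with $x,y$ coprime integers, such that
$$F(x,y)=wz^n\neq0 \tag{1.1}$$
for some integers $n\ge4$, $z$ and $w$, where all prime factors of $w$ lie in $S$. Darmon and Granville [DG] proved that each exponent contributes finitely many points. We are concerned with all exponents together.

**Problem A.** Is $\mathcal P(F,S)$ finite?

Our answer rests on the weak Bombieri–Lang conjecture.

**(BL)** *If $W$ is a variety of general type and positive dimension over a number field $K$, then $W(K)$ is not Zariski dense in $W$.*

We call $F$ *admissible* if it satisfies a line of Table 1. Roots are taken in $\mathbb P^1(\overline{\mathbb Q})$.

| Case | Condition on $F$ | Prime used | Proof in |
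|---|---|---|---|
| (a) | it has a cubic factor over a totally real field of odd degree | none | §10 |
| (b) | four roots are totally real, and one of their cross-ratios is not a unit at a prime above an odd $\ell$ | $\ell$ | §6, §10 |
| (c) | all roots are real and the discriminant is odd | $2$ | §7, §10 |

*Table 1. The admissible forms.*

Three comments show the range of the table.

- Every cubic form is in case (a).
- A form with real roots and $d\equiv3\pmod 4$ is in case (a). Indeed, $\binom d3$ is odd, so some triple of roots has a Galois orbit of odd size.
- A form with real roots can fail to be admissible only if its discriminant is even and all its cross-ratios are units away from 2.

**Main Theorem.** *Assume* (BL). *If $F$ is admissible, then $\mathcal P(F,S)$ is finite for every finite $S$.*

*Proof.* Combine Theorems 1 and 2 of §4. ∎

This is not an unconditional solution of Problem A, and it is not effective. As reported in [LH], OpenAI has announced a proof of the strong Bombieri–Lang conjecture. We have not examined that proof, so we keep (BL) as a hypothesis. Theorem 1 and all of Part 2 are unconditional.

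**Possible generalizations.** A form with no cubic factor over a totally real field would require modularity and level lowering over general number fields. The equations $x^n+y^n=z^r$ are also not covered. Our local criteria need four points above which the Frey curves may degenerate, and there one has only two.

## 2. Two motivations

### 2.1. Diophantine equations

The Fermat–Catalan conjecture predicts that only finitely many triples of coprime powers satisfy $x^q+y^r=z^n$ with $1/q+1/r+1/n<1$. Several of its most studied families are instances of Problem A.

Freitas [Fr1] attached Frey curves over $\mathbb Q(\zeta_r)^+$ to $x^r+y^r=Cz^p$. The recent results for general $r$ in [Fr2] and [BCDF] put conditions on $C$ or on the divisibility of the solution. Anni and Siksek [AS] treated $x^{2k}+y^{2m}=z^r$ for odd primes $r\le13$. Bennett and Dahmen [BD] solved $F(x,y)=z^n$ with $n$ varying, up to finitely many solutions, for Klein forms whose associated Thue–Mahler equation is insoluble.

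Freitas and Kraus [FK] obtained the complete list of local symplectic criteria away from $p$. They applied it to curves $y^2=x^p-\ell$ left open in [IK], for half of the primes $p$. Criteria of this kind cannot exclude a congruence that is realized by a solution with $z=\pm1$.

### 2.2. The Frey–Mazur conjecture

The Frey–Mazur conjecture asserts that elliptic curves with isomorphic $p$-torsion are isogenous once $p$ is large. It is well known to dispose of such congruences when the Frey curve is defined over $\mathbb Q$, as it is for cubic forms [Bi, BD].

Over a totally real field, level lowering produces a Hilbert newform, and the conjecture applies only if this newform comes from an elliptic curve. The Eichler–Shimura conjecture predicts that a rational newform does. It is known when the field has odd degree, or when the newform is a discrete series at some finite prime [Bl]. The Frey curves mentioned above live over a field of even degree whenever $r$ is a prime congruent to 1 modulo 4.

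## 3. Our approach to Problem A

### 3.1. Notation

For a field $K$, we write $G_K$ for its absolute Galois group. For an elliptic curve $E/K$, we write $\overline\rho_{E,p}$ for the representation on $E[p]$ and $e_{E,p}$ for the Weil pairing. An isomorphism $\phi:E[p]\to E'[p]$ raises the Weil pairing to a power $d(\phi)\in\mathbb F_p^\times$.

We write $\Omega$ for the set of roots of $F$. For a subset $T\subset\Omega$ of three elements, $K_T$ is the fixed field of the stabilizer of $T$ in $G_{\mathbb Q}$. The Legendre curve is
$$E_\lambda:\ Y^2=X(X-1)(X-\lambda),\qquad \Delta=16\lambda^2(1-\lambda)^2,\qquad j=2^8\frac{(\lambda^2-\lambda+1)^3}{\lambda^2(1-\lambda)^2}.$$

### 3.2. What is already available

We use the following results. In (R2)–(R5), $K$ is a totally real field.

**(R1)** [DG, Theorems 1 and 2]. For fixed $n\ge4$ and $w\ne0$, equation (1.1) has finitely many solutions with $x,y$ coprime. For fixed non-zero coefficients and fixed exponents with $1/q+1/r+1/n<1$, the equation $Ax^q+By^r=Cz^n$ has finitely many primitive solutions.

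**(R2)** [FLS, Theorem 5]. Apart from finitely many $j$-invariants, every elliptic curve over $K$ is modular.

**(R3)** [FS, Theorems 6 and 7], building on work of Merel, Fujiwara, Jarvis and Rajaei. Let $p$ be large in terms of $K$. Let $E/K$ be modular. Suppose that at each prime above $p$ it is semistable, with minimal discriminant of valuation divisible by $p$. Then $\overline\rho_{E,p}$ is irreducible, and arises from a Hilbert newform of parallel weight 2 and trivial character. The level is the conductor of $E$, with the multiplicative primes $\mathfrak q$ such that $p\mid v_{\mathfrak q}(\Delta_{\min})$ removed. (Theorem 6 is applied over the Galois closure of $K$.)

**(R4)** [Ca, Ta]. Let $f$ be such a newform, and suppose it is a principal series at a prime $\mathfrak l$. For $p$ prime to $\mathfrak l$, its $p$-adic representations are reducible on $G_{K_{\mathfrak l}}$ over $\overline{\mathbb Q}_p$. Inertia at $\mathfrak l$ has finite image, of order independent of $p$.

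**(R5)** [Ca]; see [Bl, §1]. Suppose $f$ has rational eigenvalues. Suppose also that $[K:\mathbb Q]$ is odd, or that $f$ is not a principal series at some finite prime. Then the Galois representations of $f$ are those of an elliptic curve over $K$.

**(R6)** [Br]. Fix $g$. For all large $N$, every positive-dimensional subvariety of the complex moduli space $\mathcal A_g(N)$ is of general type. Here $\mathcal A_g(N)$ classifies principally polarized abelian varieties of dimension $g$ with symplectic level $N$ structure.

**(R7)** [Ab]. Let $X\to B$ be a smooth projective family of positive-dimensional varieties of general type, over an irreducible base over $\overline{\mathbb Q}$. Then some fibered power of $X$ over $B$ has a dominant rational map to a positive-dimensional variety of general type.

### 3.3. Strategy of proof

A solution $u=(x:y)$ gives one Frey curve for each triple $T\subset\Omega$. For a single triple, nothing prevents the resulting newform from being a principal series everywhere. We show that this cannot happen for all triples at once.

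At an odd prime, the reason is that a degeneration of four roots forces one of the Frey curves to degenerate by a bounded amount. At the prime 2, we show that abelian inertia forces a congruence modulo 4 on the Legendre parameter. This congruence is incompatible with the multiplicative relation among three cross-ratios. We then choose the triple according to the solution, and (R5) applies.

## 4. Statement of the results

The first theorem is the main new step.

**Theorem 1.** *Let $F$ be admissible, and suppose that $\mathcal P(F,S)$ is infinite. Then there are a totally real field $K$ and an elliptic curve $E_0/K$ with the following property. For infinitely many primes $p$, some elliptic curve $E/K$ satisfies $E[p]\simeq E_0[p]$ and is not isogenous to $E_0$ over $\overline K$.*

**Theorem 2.** *Assume* (BL), *and let $K$ be a number field. There is a constant $c_K$ such that elliptic curves over $K$ with isomorphic $p$-torsion, for a prime $p>c_K$, are isogenous over $\overline K$.*

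We claim no novelty for Theorem 2, and prove it for completeness. The idea of playing a large supply of principal polarizations against (BL) is taken from [SU], where it is applied to Serre's uniformity question. The gluing construction goes back to Frey and Kani [FrK].

The applications are as follows.

**Theorem 3.** *Assume* (BL). *Let $r\ge5$ be odd and let $C\neq0$ be an integer.*

1. *Only finitely many coprime pairs $(x,y)$ satisfy $x^r+y^r=Cz^n$ for some integers $z$ and $n\ge2$.*
2. *Only finitely many triples $(x,y^n,z)$, with $x,y$ coprime and $n\ge2$, satisfy $x^2+y^{2n}=z^r$.*

In particular, $x^r+y^r=z^n$ has no solution in non-zero coprime integers for large $n$. Part (2) also gives the Fermat–Catalan conjecture for $x^{2k}+y^{2m}=z^r$, with $k$ and $m$ varying independently.

**Theorem 4.** *Assume* (BL). *Let $D\ne0$ be an integer. For all large primes $p$, every rational solution of $y^2=x^p+D$ has $x\in\{0,\pm1\}$.*

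# Part 2. Local criteria for the Frey curves

## 5. The Frey curves

These are the usual curves attached to a cubic form [Bi, BD]. For each triple $T\subset\Omega$, fix a cubic form $G_T\in K_T[X,Y]$ with roots $T$. Factor it over $\overline{\mathbb Q}$ as $G_T=L_1L_2L_3$, and write $[L,L']$ for the determinant of two linear forms.

Let $u=(x:y)\notin\Omega$, with a chosen pair of coprime coordinates. For cyclic permutations $(i,j,k)$ of $(1,2,3)$, set
$$A_i=[L_j,L_k]\,L_i(x,y),\qquad e_i=A_j-A_k .$$
Then $A_1+A_2+A_3=0$ and $e_j-e_k=-3A_i$. The set $\{e_1,e_2,e_3\}$ does not depend on the factorization or on its ordering. Hence
$$E_T(u):\ Y^2=(X-e_1)(X-e_2)(X-e_3)$$
is defined over $K_T$. Its discriminant is $2^43^6\operatorname{disc}(G_T)\,G_T(x,y)^2$.

Over any field in which the points of $T$ are rational, $E_T(u)$ is a quadratic twist of $E_\lambda$. Here $\lambda$ may be any cross-ratio of $u$ and the three points of $T$, for instance $-A_2/A_3$.

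**Lemma 1.** *There is a finite set of primes $S_1$, depending only on $F$ and $S$, with the following property. Suppose that* (1.1) *holds with $n=p$, and let $\mathfrak q$ be a prime of $K_T$ not above $S_1$. Then $E_T(u)$ is semistable at $\mathfrak q$, and $p\mid v_{\mathfrak q}(\Delta_{\min})$. The reduction is good if and only if the $A_i$ are units above $\mathfrak q$.*

*Proof.* Write $F=c\prod_{\alpha\in\Omega}L_\alpha$, where the $L_\alpha$ have algebraic integer coefficients. Choose $S_1\supset S\cup\{2,3\}$ so that $c$, the determinants $[L_\alpha,L_\beta]$ for $\alpha\ne\beta$, and the constants $G_T/\prod_{\alpha\in T}L_\alpha$ are units outside $S_1$.

As $x$ and $y$ are coprime, a prime outside $S_1$ divides at most one of the numbers $L_\alpha(x,y)$. So at most two of the $e_i$ are congruent, and the model is minimal and semistable. For the same reason, $v_{\mathfrak q}(G_T(x,y))$ is either $0$ or $v_{\mathfrak q}(F(x,y))=p\,v_{\mathfrak q}(z)$. ∎

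## 6. The criterion at an odd prime

Let $\ell$ be odd. Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$, with valuation $v$. The formula for $j$ shows that $v(j(E_\lambda))<0$ unless $\lambda$ and $1-\lambda$ are both units.

**Proposition 1.** *Let $Q\subset\Omega$ consist of four points, one of whose cross-ratios is not a unit for $v$. There is a constant $B$ such that, for every $u\in\mathbb P^1(\mathbb Q)\setminus\Omega$, some triple $T\subset Q$ satisfies*
$$-B\le v\big(j(E_T(u))\big)<0 .$$

*Proof.* Write $j_T(u)=j(E_T(u))$. This is a rational function of $u$ whose poles are the points of $T$. We claim that each $u_0\in\mathbb P^1(\mathbb Q_\ell)$ admits a triple $T\subset Q$ with $u_0\notin T$ and $v(j_T(u_0))<0$.

If $u_0\in Q$, take $T=Q\setminus\{u_0\}$. Otherwise move $u_0$ to $\infty$, so that $Q=\{a_1,\dots,a_4\}\subset\overline{\mathbb Q}_\ell$. If the claim failed, the three differences within each triple would have the same valuation. Then all six differences would have the same valuation, and every cross-ratio of $Q$ would be a unit. This proves the claim.

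The function $v(j_T(u))$ is constant near $u_0$. The result follows from the compactness of $\mathbb P^1(\mathbb Q_\ell)$. ∎

## 7. The criterion at the prime 2

Let $M=\mathbb Q_2^{un}$, with ring of integers $R$ and Frobenius automorphism $\varphi$. A bar denotes reduction modulo 2. For $a\in R^\times$, define $\eta(a)\in\overline{\mathbb F}_2$ by
$$\varphi(a)\equiv a^2\,(1+2\eta(a))\pmod 4 .$$
Then $\eta:R^\times\to(\overline{\mathbb F}_2,+)$ is a homomorphism, and
$$\eta(a^2)=0,\qquad \eta(1+2c)=\bar c^{\,2}\quad(c\in R). \tag{7.1}$$

Let $E/M$ have potentially good reduction. Inertia acts on $E[p]$ through a finite group $\Phi$ that is the same for all odd $p$, and $\Phi$ embeds in $\mathrm{SL}_2(\mathbb F_3)$ (see [Kr]). Whether $\Phi$ is abelian, and whether 3 divides its order, are unaffected by quadratic twists.

**Lemma 2.** *Let $\lambda,1-\lambda\in R^\times$. Then $E_\lambda/M$ has potentially good reduction and $3\mid\#\Phi$. If $\Phi$ is abelian, then*
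$$\eta(\lambda)^2=\bar\lambda+\bar\lambda^{-1}.$$

*Proof.* The $j$-invariant is integral, and $\Delta$ has valuation 4. A field of good reduction therefore has ramification index divisible by 3.

Suppose $\Phi$ is abelian. An abelian subgroup of $\mathrm{SL}_2(\mathbb F_3)$ containing an element of order 3 preserves the line fixed by that element. So the 3-division polynomial
$$3X^4-4(1+\lambda)X^3+6\lambda X^2-\lambda^2$$
has a root $t\in R$. Completing the square in $\lambda$ gives
$$(\lambda-3t^2+2t^3)^2=4t^3(t-1)^3 .$$
Thus $\lambda=3t^2-2t^3+2s$, where $s\in R$ and $s^2=t^3(t-1)^3$. In particular $\bar\lambda=\bar t^{\,2}$, and $t$ is a unit. We can write
$$\lambda=t^2(1+2c),\qquad c=1-t+s/t^2 .$$
By (7.1),
$$\eta(\lambda)=\bar c^{\,2}=(1+\bar t)^2+\frac{(1+\bar t)^3}{\bar t}=\bar t+\bar t^{\,-1}.$$
Squaring gives the result. ∎

The left side of this identity is a homomorphism in $\lambda$, and the right side is not. The next lemma exploits this.

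**Lemma 3.** *Let $a_0,a_1,a_2,a_3\in R$ be distinct modulo 2. For some triple of indices, the curve $Y^2=(X-a_i)(X-a_j)(X-a_k)$ over $M$ has non-abelian $\Phi$.*

*Proof.* After a translation, we may assume $a_0=0$. The three triples containing $a_0$ give quadratic twists of the Legendre curves with parameters
$$\lambda_1=a_1/a_2,\qquad\lambda_2=a_2/a_3,\qquad\lambda_3=a_3/a_1 .$$
All $\lambda_i$ and $1-\lambda_i$ are units, and $\lambda_1\lambda_2\lambda_3=1$. If the three groups were abelian, Lemma 2 would give
$$0=\sum_i\eta(\lambda_i)^2=\sum_i(\bar\lambda_i+\bar\lambda_i^{-1})=\frac{(\bar a_1+\bar a_2)(\bar a_2+\bar a_3)(\bar a_3+\bar a_1)}{\bar a_1\bar a_2\bar a_3}.$$
The right side is non-zero, a contradiction. ∎

**Proposition 2.** *Suppose that $d\ge4$ and that $F$ has odd discriminant. For every $u\in\mathbb P^1(\mathbb Q)\setminus\Omega$, there are a triple $T\subset\Omega$ and a prime $\mathfrak l\mid2$ of $K_T$ with the following property. For all $p\ge5$, the restriction of $\overline\rho_{E_T(u),p}$ to a decomposition group at $\mathfrak l$ is absolutely irreducible.*

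*Proof.* Fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_2$, and let $\mathfrak l$ be the prime it induces. The roots of $F$ lie in $\mathbb P^1(M)$ and have distinct reductions.

The commutator subgroup of a triangular subgroup of $\mathrm{GL}_2(\overline{\mathbb F}_p)$ is a $p$-group, while $\#\Phi$ divides 24. It therefore suffices to find a triple for which the reduction is potentially good and $\Phi$ contains a non-trivial commutator of the local image.

*Case 1: at least four roots have reduction different from $\bar u$.* Move $u$ to $\infty$ by an element of $\mathrm{SL}_2(\mathbb Z)$. Those four roots become elements of $R$ that are distinct modulo 2. Lemma 3 gives a triple $T$ for which $E_T(u)$ has non-abelian $\Phi$.

*Case 2: $d=4$, and one root $\alpha$ reduces to $\bar u$.* By Hensel's lemma, $\alpha\in\mathbb P^1(\mathbb Q_2)$. The triple $T=\Omega\setminus\{\alpha\}$ is then stable under $G_{\mathbb Q_2}$, so the completion of $K_T$ at $\mathfrak l$ is $\mathbb Q_2$.

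The four points of $T\cup\{u\}$ have distinct reductions. By Lemma 2, the tame quotient of $\Phi$ has order 3. Frobenius acts on this quotient by squaring. So the commutator of Frobenius with a suitable element of $\Phi$ is a non-trivial element of $\Phi$. ∎

# Part 3. Congruences between elliptic curves

Throughout this part we assume (BL).

## 8. A uniform bound

The following lemma is the uniformity principle of Caporaso, Harris and Mazur [CHM], in the form due to Abramovich and Voloch [AV]. We give a proof, since our fibres are not projective.

**Lemma 4.** *Let $\mathcal Y\to\mathcal B$ be a morphism of quasi-projective varieties over a number field $K$. Suppose that every positive-dimensional subvariety of every geometric fibre is of general type. Then $\#\mathcal Y_b(K)$ is bounded for $b\in\mathcal B(K)$.*

*Proof.* Suppose that $\#\mathcal Y_{b_i}(K)\ge i$ for all $i$. Let $K^*$ be the ultrapower of $K$ for a non-principal ultrafilter on $\mathbb N$, and put $b=(b_i)\in\mathcal B(K^*)$.

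The set $\mathcal Y_b(K^*)$ is infinite. Let $V$ be a positive-dimensional component of its Zariski closure. As $V(K^*)$ is dense, $V$ is geometrically irreducible. It is of general type, and it is defined over a subfield $k\subset K^*$ finitely generated over $K$.

Let $k'$ be a countable field with $k\subset k'\subset K^*$. There are countably many non-empty $k'$-open subsets of $V$, and any finitely many of them share a $K^*$-point. By the countable saturation of ultrapowers, $V(K^*)$ contains a point that is generic over $k'$. By induction, $k(V^m)$ embeds in $K^*$ over $k$ for every $m$.

Since $K$ is algebraically closed in $K^*$, the field $k$ is the function field of a geometrically irreducible variety over $K$. Spread out a smooth projective model of $V$ over an open subset of this variety, and apply (R7). We obtain an integer $m$, a finite extension $K'/K$, and a positive-dimensional variety $W/K'$ of general type, such that
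$$K'(W)\subset K'\otimes_K k(V^m)\subset K'\otimes_KK^*=(K')^* .$$
So every non-empty open subset of $W$ has a $(K')^*$-point, and hence a $K'$-point. This contradicts (BL). ∎

Fix $N\ge3$ for which (R6) holds with $g=4$.

**Corollary 1.** *Let $K$ be a number field containing the $N$-th roots of unity. There is a constant $B_K$ with the following property. Any set of principally polarized abelian fourfolds over $K$, whose $N$-torsion modules are isomorphic compatibly with the Weil pairings, meets at most $B_K$ isomorphism classes over $\overline K$.*

*Proof.* Embed $\Gamma=\mathrm{Sp}_8(\mathbb Z/N\mathbb Z)$ in some $\mathrm{GL}_m$ over $K$, and consider
$$(\mathrm{GL}_m\times\mathcal A_4(N))/\Gamma\longrightarrow \mathrm{GL}_m/\Gamma .$$
Its geometric fibres are copies of $\mathcal A_4(N)$, so Lemma 4 applies by (R6).

The fourfolds in the statement all have the same $\Gamma$-torsor of symplectic bases. By Hilbert's Theorem 90, this torsor is the fibre of $\mathrm{GL}_m\to\mathrm{GL}_m/\Gamma$ above some $K$-point $b$. Each fourfold gives a $K$-point of the twist of $\mathcal A_4(N)$ above $b$. Fourfolds that are not isomorphic over $\overline K$ give different points. ∎

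## 9. Proof of Theorem 2

Enlarging $K$, we may assume that it contains the $N$-th roots of unity. Let $p\nmid2N$. Let $\phi:E[p]\to E'[p]$ be a $G_K$-isomorphism, where $E$ and $E'$ are not isogenous over $\overline K$.

Whatever the symplectic type of $\phi$, the equation $a^2+b^2=-d(\phi)^{-1}$ has at least $p-1$ solutions $\mu=(a,b)\in\mathbb F_p^2$. For each of them, the map
$$E^2[p]\to E'^2[p],\qquad (P,Q)\mapsto(a\phi P-b\phi Q,\ b\phi P+a\phi Q)$$
is a $G_K$-isomorphism that inverts the product Weil pairing. Its graph $H_\mu$ is therefore a Galois-stable maximal isotropic subgroup of the $p$-torsion of $E^2\times E'^2$.

It follows that
$$X_\mu=(E^2\times E'^2)/H_\mu$$
has a principal polarization over $K$, whose pull-back is $p$ times the product polarization. The quotient map identifies $X_\mu[N]$ with $(E^2\times E'^2)[N]$, equipped with the $p$-th power of the product pairing. This description does not involve $\mu$. By Corollary 1, the $X_\mu$ fall into at most $B_K$ classes over $\overline K$.

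Both $E^2$ and $E'^2$ embed in $X_\mu$. Since $\operatorname{Hom}_{\overline K}(E,E')=0$, an isomorphism $X_\mu\to X_{\mu'}$ of polarized varieties preserves each of them. It therefore comes from a pair of automorphisms of $E^2$ and $E'^2$ that respect the product polarizations and carry $H_\mu$ to $H_{\mu'}$.

The automorphism group of $E^2$ with its product polarization has order $2(\#\operatorname{Aut}E)^2\le72$, and likewise for $E'$. So each class contains at most $72^2$ of the $X_\mu$. We conclude that $p-1\le72^2B_K$. ∎

# Part 4. Proof of the reduction theorem

## 10. Proof of Theorem 1

We no longer assume (BL). Suppose that $\mathcal P(F,S)$ is infinite.

*Step 1: large prime exponents.* Every $n\ge4$ is divisible by $4$, $6$, $9$ or a prime $p\ge5$. For a fixed exponent $n$, we may take $w$ from a finite set by absorbing $n$-th powers into $z$. By (R1), there are therefore distinct points $u_i\in\mathcal P(F,S)$ satisfying (1.1) with prime exponents $p_i\to\infty$. We pass freely to subsequences.

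*Step 2: the choice of triple.* Case (c) with $d=3$ is contained in case (a). In cases (b) and (c), we apply Proposition 1 or Proposition 2 to each $u_i$. There are finitely many triples and finitely many primes above $\ell$ or 2.

So we may fix a triple $T$, with $K=K_T$ totally real, such that the curves $E_i=E_T(u_i)$ satisfy one of the following:

- (a) $[K:\mathbb Q]$ is odd.
- (b) For a fixed prime $\mathfrak l$, the valuation $v_{\mathfrak l}(j(E_i))$ is negative and independent of $i$.
- (c) For a fixed prime $\mathfrak l$, every $\overline\rho_{E_i,p_i}$ is absolutely irreducible on $G_{K_{\mathfrak l}}$.

*Step 3: level lowering.* The map $u\mapsto j(E_T(u))$ has finite fibres. By (R2), we may assume that every $E_i$ is modular. For large $i$ we have $p_i\notin S_1$, so Lemma 1 allows us to apply (R3).

Thus $\overline\rho_{E_i,p_i}$ is irreducible and arises from a newform whose level is supported above $S_1$. Conductor exponents of elliptic curves over $K$ are bounded, so there are finitely many such newforms. We may assume that one newform $f$ serves for all $i$.

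*Step 4: $f$ is rational.* Fix a prime $\mathfrak q$ outside $S_1$. Each $E_i$ is semistable at $\mathfrak q$. Hence, for large $i$, the eigenvalue $a_{\mathfrak q}(f)$ is congruent, modulo a prime above $p_i$, to an integer of absolute value at most $\operatorname{Norm}(\mathfrak q)+1$.

One such integer occurs for infinitely many $i$, so it equals $a_{\mathfrak q}(f)$. By strong multiplicity one, $f$ equals all its Galois conjugates and has rational eigenvalues.

*Step 5: $f$ comes from an elliptic curve.* In cases (b) and (c), suppose that $f$ is a principal series at $\mathfrak l$. Being irreducible, $\overline\rho_{E_i,p_i}$ is the reduction of a lattice in the $p_i$-adic representation of $f$. By (R4), for large $i$ its restriction to $G_{K_{\mathfrak l}}$ is reducible over $\overline{\mathbb F}_{p_i}$, and its inertia image has bounded order.

The first property contradicts (c). In case (b), we have $p_i\nmid v_{\mathfrak l}(j(E_i))$ for large $i$. The theory of the Tate curve then shows that the inertia image has order divisible by $p_i$, which contradicts the second property.

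So (R5) applies in all three cases. We obtain an elliptic curve $E_0/K$ with $E_i[p_i]\simeq E_0[p_i]$ for all $i$.

*Step 6: almost all $E_i$ are not isogenous to $E_0$.* Let $S_2$ consist of $S_1$ and the rational primes below the bad primes of $E_0$. Suppose that $E_i$ is isogenous to $E_0$ over $\overline K$. Then $E_i$ has no multiplicative prime outside $S_2$.

By Lemma 1, $\lambda=-A_2/A_3$ and $1-\lambda=-A_1/A_3$ are $S_2$-units in the splitting field of $F$. The $S$-unit equation has finitely many solutions, by the theorem of Siegel and Mahler, and $\lambda$ determines $u_i$. So this happens for only finitely many $i$. ∎

# Part 5. Applications

## 11. The equations $x^r+y^r=Cz^n$ and $x^2+y^{2n}=z^r$

Let $r\ge5$ be odd, let $\zeta$ be a primitive $r$-th root of unity, and put $\tau_k=\zeta^k+\zeta^{-k}$. Define
$$\Psi_r(X,Y)=\prod_{k=1}^{(r-1)/2}(X-\tau_kY),\qquad F_r(X,Y)=(X-2Y)\,\Psi_r(X,Y).$$
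The form $F_r$ has degree $(r+1)/2\ge3$ and real roots. The differences of its roots are
$$\tau_j-\tau_k=\zeta^{-j}(1-\zeta^{j+k})(1-\zeta^{j-k}),\qquad 0\le k<j\le (r-1)/2,$$
and these are units away from $r$. So $F_r$ has odd discriminant and is admissible.

**Lemma 5.** *Assume* (BL), *and fix an integer $w\neq0$. Consider the complex numbers $\alpha,\beta$ for which $X=\alpha^2+\beta^2$ and $Y=\alpha\beta$ are coprime integers and*
$$(\alpha^r-\beta^r)^2=w\,t^{2n}$$
*for some integers $t\ne0$ and $n\ge4$. Then only finitely many pairs $(X,Y)$ occur.*

*Proof.* We have $(\alpha^r-\beta^r)^2=(X-2Y)\Psi_r(X,Y)^2$. Since $\Psi_r(2,1)=r$, a prime dividing both $X-2Y$ and $\Psi_r(X,Y)$ divides $r$.

Let $S$ be the set of primes dividing $rw$. At each prime outside $S$, both $X-2Y$ and $\Psi_r(X,Y)$ have valuation divisible by $n$. Thus $(X:Y)\in\mathcal P(F_r,S)$, which is finite by the Main Theorem. ∎

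*Proof of Theorem 3.* The signatures $(r,r,n)$ and $(2,2n,r)$ with $n=2,3$ are covered by (R1). We may therefore assume $n\ge4$.

(1) The case $z=0$ gives $(x,y)=\pm(1,-1)$. Otherwise apply Lemma 5 with $\alpha=x$, $\beta=-y$ and $w=C^2$. It shows that $x^2+y^2$ is bounded.

(2) The case $y=0$ gives $x=\pm1$, so assume $y\neq0$. Since $z^r\not\equiv2\pmod4$, the integers $x$ and $y$ have opposite parity. Hence $x+iy^n$ and $x-iy^n$ are coprime in $\mathbb Z[i]$.

As $r$ is odd, we get $x+iy^n=\alpha^r$ with $\alpha,\bar\alpha$ coprime and $\alpha\bar\alpha=z$. Then $(\alpha^r-\bar\alpha^r)^2=-4y^{2n}$. Lemma 5, with $\beta=\bar\alpha$, shows that $z$ is bounded. ∎

## 12. The hyperelliptic curves $y^2=x^p+D$

*Proof of Theorem 4.* Let $p\ge5$, and let $(x,y)$ be a rational solution with $x\ne0$. Comparing denominators gives $x=a/b^2$ and $y=c/b^p$, with $b$ coprime to $ac$.

The cubic form $F=Y(X^2-DY^2)$ is admissible, and $F(c,b^p)=(ab)^p$. By the Main Theorem, $y$ lies in a finite set that does not depend on $p$. The same then holds for $x^p=y^2-D$. For large $p$ this forces $x=\pm1$. ∎

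In particular, under (BL), for every prime $\ell$ the curves $y^2=x^p-\ell$ and $y^2=x^p-2\ell$ of [FK] have no affine rational point once $p$ is large.
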